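\documentclass[11pt,a4paper]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\bra}[1]{\langle\,#1\,|}
\newcommand{\ket}[1]{|\,#1\,\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}

\title{\bf Determinant representations for scalar products and form factors
of Belavin's elliptic $\Z_n$ vertex model}
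\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the form factors of Belavin's elliptic $\Z_n$ vertex model, for any
$n\ge2$, on a periodic chain whose length $N$ is coprime to $n$, the anisotropy
being any non-torsion point of the elliptic curve. We split the space of states
into $n$ copies of a finite height model, and prove that a weighted sum over the
heights of a product of two eigenvectors is a single $N\times N$ determinant.
This gives determinant representations for the norms and for the finite-size form
factors of all one-site operators. The homogeneous chain is included. For $n=2$
one obtains the spin form factors of the XYZ chain of odd length.
\end{abstract}

\section{Introduction}

The correlation functions of an integrable lattice model can be expanded over its
form factors, that is, over the matrix elements of local operators between
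eigenstates of the transfer matrix. Such an expansion is useful only if its terms
are known in compact form. This is the case for the XXZ chain: norms \cite{Kor82}
and scalar products \cite{Sla89} are determinants, and the solution of the quantum
inverse problem turns them into determinant formulas for the form factors
\cite{KMT99}.

Two extensions of these results have proved difficult. The first is to higher
rank. For rational $gl_n$ chains, determinant formulas are now available through
separation of variables \cite{MN18,GLRV20,GLR21,GPR22}; those for local operators
rely on the continuous family of boundary twists that these chains admit. The
second is to elliptic vertex models, which have no such family and no conserved
spin. For the eight-vertex model on an even number of sites, normalized scalar
products were found at rational anisotropy in \cite{SZZ20}, and form factors were
computed from them at the free fermion point in \cite{KS23}. For an odd number of
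sites the eigenstates were constructed, for generic inhomogeneities, in
\cite{Nic13,NT16}. The determinants obtained there and in \cite{LNT16} describe
scalar products and operators of an auxiliary height model, but not the spin
operators of the chain. For recent work on the spectrum, see \cite{Qsys}.

Belavin's $\Z_n$ model \cite{Bel81,RT86}, the elliptic vertex model of rank $n-1$,
combines both difficulties. Bethe vectors have been constructed when $n$ divides
$N$ \cite{HSY03}, the eigenvalues have been studied through functional relations
\cite{Hao16}, and free field representations have been proposed in infinite
volume \cite{Qua10}. To our knowledge, no closed formula for a finite-size norm or
form factor is known for any $n\ge3$.

Our starting point is an observation of Levy-Bencheton and Terras \cite{LT13} on
the cyclic solid-on-solid model. A scalar product at fixed height $h$ is a sum of
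determinants. The sum over $h$, which comes with a weight of the form
$z^h\theta(h+\gamma)/\theta(h)$ for a suitable $\gamma$, is a single determinant.
We show that this mechanism exists in every rank, and that the parameters $z$ and
$\gamma$ can take over the role of the missing twist. The weight becomes the symbol
of the Ruijsenaars operator, and the sum over heights is an $N\times N$ determinant
for all $z$ and $\gamma$ (Theorem~\ref{th-sum}). The generators of the local
Heisenberg algebra correspond to the $n$-torsion values of $\gamma$. At these
values the determinant vanishes, and its perturbation by a matrix of rank one gives
the form factor (Theorem~\ref{th-ff}). The result covers all $n\ge2$, all lengths
coprime to $n$, all non-torsion anisotropies, and all pairs of eigenvalues without
Jordan blocks. For generic parameters this is the whole spectrum.

Several other ingredients come from earlier work. The vertex--IRF transformation
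is due to Baxter \cite{Bax73} and, in higher rank, to Jimbo, Miwa and Okado
\cite{JMO87}; for its fusion and its link with Ruijsenaars operators see
\cite{Has97}. Our height configurations close up to a cyclic permutation, and
generalize the antiperiodic ones of \cite{FS99,Nic13,NT16}.
Proposition~\ref{prop-Q} is a version of Baxter's propagation through a vertex
\cite{Bax72}. The use of a linear system to characterize matrix elements follows
\cite{BS19,GLRV20}, and our insertions in the fused transfer matrices are elliptic,
height-dependent relatives of the principal operators of \cite{GPR22}. The main
new steps are a fusion relation for these insertions, and a Liouville argument in
$\gamma$ which fixes the normalization that a linear system leaves free.

The article is organized as follows. Section~\ref{sec-model} introduces the model.
In Section~\ref{sec-paths} we reduce it to a finite height model. In
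Section~\ref{sec-sp} we perform the sum over heights and obtain the norms. The form
factors are computed in Section~\ref{sec-ff}. Three appendices deal with theta
functions, $Q$-functions and the generic simplicity of the spectrum.

\section{The $\Z_n$ model and its transfer matrices}\label{sec-model}

Let $\Im\tau>0$ and $\Gamma=\Z+\tau\Z$. The odd theta function $\theta$, the spaces
$\Theta_m(\sigma)$ of theta functions of order $m$, and the kernel $\Phi$ are
defined in Appendix~\ref{app-theta}. We consider $N$ sites with inhomogeneities
$\xi_1,\dots,\xi_N$ and anisotropy $\eta$, and assume throughout that
\begin{equation}\label{hyp}
 \gcd(N,n)=1,\qquad m\eta\notin\Gamma\quad(m=1,2,\dots),\qquad
 \xi_i-\xi_j\notin\eta+\Gamma .
\end{equation}
Inhomogeneities which are congruent modulo $\Gamma$ are taken to be equal. The
homogeneous chain $\xi_j=0$ is allowed. We set
\begin{equation}
 d(u)=\prod_{j=1}^N\theta(u-\xi_j),\qquad |\xi|=\sum_{j=1}^N\xi_j,\qquad
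 D=(n-1)N,\qquad \sigma_k=\frac{kN\eta}{n}.
\end{equation}

Let $V=\C^n$, and let $\phi(x)\in V$ be a vector whose components form a basis of
$\Theta_n(0)$. For $\omega=\alpha+\beta\tau\in\Gamma$ we define $I_\omega\in\End V$ by
\begin{equation}\label{def-I}
 I_\omega\,\phi(x)=e^{2\pi i\beta x}\,\phi(x+\omega/n).
\end{equation}
These matrices satisfy
$I_\omega I_{\omega'}=e^{2\pi i(\beta\alpha'-\alpha\beta')/n}I_{\omega'}I_\omega$.
They are scalar for $\omega\in n\Gamma$ and traceless otherwise, and those with
$0\le\alpha,\beta<n$ form a basis of $\End V$. Belavin's $R$-matrix is
\begin{equation}\label{def-R}
 R(u)=\frac{\theta(\eta)}{n}\sum_{0\le\alpha,\beta<n}e^{2\pi i\beta u/n}\,
 \frac{\theta\big(u+\frac{\eta+\omega}{n}\big)}{\theta\big(\frac{\eta+\omega}{n}\big)}\;
 I_\omega^{-1}\otimes I_\omega .
\end{equation}
It solves the Yang--Baxter equation, and
$R_{12}(u)R_{21}(-u)=\theta(\eta+u)\theta(\eta-u)$ \cite{Bel81,RT86}. It commutes
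with every $I_\omega\otimes I_\omega$. With $P$ the permutation, and the
conjugations acting on the first space,
\begin{equation}\label{R-per}
\begin{aligned}
 &R(0)=\theta(\eta)P,\qquad R(u+1)=-I_1R(u)I_1^{-1},\\
 &R(u+\tau)=-e^{-2\pi i(u+\eta/n)-\pi i\tau}\,I_\tau R(u)I_\tau^{-1}.
\end{aligned}
\end{equation}
We use the vertex--IRF relation in the form of \cite{SU92,FP94}. A proof in our
conventions is given in Appendix~\ref{app-theta}.

\begin{lemma}\label{lem-two}
For all $a,b\in\C$,
\begin{multline}\label{two}
 R(u)\,\phi\big(b+\tfrac{u-\eta}{n}\big)\otimes\phi(a)
 =\frac{\theta(u)\,\theta(b-a-\eta)}{\theta(b-a)}\,
   \phi\big(b+\tfrac un\big)\otimes\phi\big(a-\tfrac\eta n\big)\\
 +\frac{\theta(\eta)\,\theta(b-a+u)}{\theta(b-a)}\,
   \phi\big(a+\tfrac un\big)\otimes\phi\big(b-\tfrac\eta n\big).
\end{multline}
In particular, the image of $R(-\eta)$ is $\wedge^2V$, and $R(\eta)$ vanishes on
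$\wedge^2V$.
\end{lemma}

The space of states is $\cH=V^{\otimes N}$, and the monodromy matrix is
$T_0(u)=R_{01}(u-\xi_1)\cdots R_{0N}(u-\xi_N)$. By the Yang--Baxter equation, a
product $T_1(u)T_2(u-\eta)$ preserves the image of $R_{12}(-\eta)$. We can
therefore define the fused matrices \cite{KRS81}
\begin{equation}
 T^{(k)}(u)=\frac{T_1(u)\,T_2(u-\eta)\cdots T_k(u-(k-1)\eta)\big|_{\wedge^kV}}
 {\prod_{m=1}^{k-1}d(u-m\eta)},\qquad t_k(u)=\tr_{\wedge^kV}T^{(k)}(u),
\end{equation}
for $1\le k\le n$, together with $T^{(0)}(u)=t_0(u)=d(u)$. They are entire in $u$
and in the $\xi_j$. Indeed, at $u=\xi_j+m\eta$ the contribution of site $j$ to the
numerator contains
$R_{mj}(\eta)R_{m+1,j}(0)=\theta(\eta)P_{m+1,j}R_{m,m+1}(\eta)$, which kills
antisymmetric vectors.

The transfer matrices $t_k(u)$ commute with each other and with the operators
$U_\omega=I_\omega^{\otimes N}$. By \eqref{R-per}, $T^{(k)}(u)$ has the multipliers
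of $\Theta_N(\sigma_k-|\xi|)$, up to conjugation by $I_\omega^{\otimes k}$ in the
auxiliary space.

\begin{lemma}\label{lem-fus}
If $Y\in\End(V\otimes\wedge^kV)$ preserves $\wedge^{k+1}V$, then, at $u=\xi_j$,
\begin{equation}\label{fus}
 \tr_{V\otimes\wedge^kV}\big[Y\,T(u)\,T^{(k)}(u-\eta)\big]
 =d(u-\eta)\,\tr_{\wedge^{k+1}V}\big[Y\,T^{(k+1)}(u)\big].
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may take the $\xi_i$ generic. We have
$R_{0j}(0)R_{1j}(-\eta)=\theta(\eta)R_{10}(-\eta)P_{0j}$, and the other sites
preserve antisymmetry. So the image of $T_0(\xi_j)T_1(\xi_j-\eta)$ is antisymmetric
in the spaces $0$ and $1$. Hence $T(\xi_j)T^{(k)}(\xi_j-\eta)$, and its product
with $Y$, have their image in $\wedge^{k+1}V\otimes\cH$. The trace can then be
computed on this subspace.
\end{proof}

For $N=1$ and $\xi_1=0$, $t_k(u)$ commutes with all $I_\omega$, so it is a scalar
$c_k\,\theta(u+k\eta/n)$. We have $t_1(0)=\theta(\eta)$, and \eqref{fus} with $Y=1$
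gives $c_{k+1}\theta((k+1)\eta/n)=c_k\theta((n-k)\eta/n)$. Thus $c_n=1$. Since
$\wedge^nV$ is a line, it follows that for every $N$
\begin{equation}\label{qdet}
 t_n(u)=d(u+\eta).
\end{equation}

We finally recall the solution of the quantum inverse problem
\cite{KMT99,MT00,GK00}. For $X\in\End V$ acting at site $j$, and with our ordering
of the monodromy matrix,
\begin{equation}\label{inv}
 X^{(j)}=\prod_{i\le j}t_1(\xi_i)^{-1}\cdot\tr_0\big[X_0T_0(\xi_j)\big]\cdot
 \prod_{i<j}t_1(\xi_i),\qquad
 \prod_{j=1}^Nt_1(\xi_j)=\prod_{j=1}^Nd(\xi_j+\eta).
\end{equation}
The last product is non-zero by \eqref{hyp}.

\section{Closed height configurations and eigenstates}\label{sec-paths}

A \emph{height} is a vector $\mu=(\mu_a)_{a\in\Z_n}$ with $\sum_a\mu_a=0$. Let
$\hat k$ be the vector with components $\delta_{ak}-1/n$, and fix a parameter
$s\in\C$. To the \emph{step} from $\mu$ to $\mu+\eta\hat k$, with spectral parameter
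$u$, we attach the vector $\phi\big(\frac{u-s}{n}+\mu_k\big)$.

Lemma~\ref{lem-two} can then be read as an exchange rule. Suppose that site $j$
carries a step $k$ from $\mu$, with parameter $\xi_j$, and that the auxiliary space
carries the next step $l$, with parameter $u$. Take
$a=\frac{\xi_j-s}{n}+\mu_k$ and $b=\frac{\xi_j-s}{n}+\mu_l+\eta\delta_{kl}$ in
\eqref{two}. Then $R_{0j}(u-\xi_j)$ produces a combination of two-step paths with
the same end points, in which the auxiliary step comes first. The coefficients do
not depend on $s$.

A path $\mu^0,\dots,\mu^N$ with steps $k_1,\dots,k_N$ is called \emph{closed} if
\begin{equation}\label{closed}
 \mu^N_a=\mu^0_{a+1}\qquad(a\in\Z_n).
\end{equation}
For each word $p=(k_1,\dots,k_N)$ this has exactly one solution $\mu^0=\mu(p)$:
\begin{equation}\label{heights}
 \mu_a(p)=\frac{\eta}{n}\Big(r_a(p)-\frac D2\Big),\qquad
 r_a(p)=\sum_{j=1}^N\overline{k_j-a},
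\end{equation}
where $\overline m\in\{0,\dots,n-1\}$ is the residue of $m$ modulo $n$. Since
$r_{a+1}\equiv r_a-N$, the integers $r_a$ are distinct modulo $n$. Hence any height
reached from $\mu(p)$ by steps has components which are distinct modulo $\Gamma$,
and the coefficients in the exchange rule are finite. This is where the coprimality
of $N$ and $n$ enters.

We attach to $p$ the product state
\begin{equation}
 \ket{p}_s=\bigotimes_{j=1}^N\phi\Big(\frac{\xi_j-s}{n}+\mu^{j-1}_{k_j}\Big).
\end{equation}
Adding the same constant to all the $k_j$ only relabels the components of the
heights. We therefore regard $p$ as an element of $\cP=\Z_n^N/\Z_n$, a set with
$n^{N-1}$ elements, and denote by $p_0$ the constant word. Let $W_s$ be the span of
the vectors $\ket p_s$. We call $s$ \emph{admissible} if $d(s+m\eta)\neq0$ for
$0\le m\le n-1$.

\begin{prop}\label{prop-basis}
If $s$ is admissible, the vectors $\ket{p}_{s+m\eta}$, with $p\in\cP$ and
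$0\le m\le n-1$, form a basis of $\cH$.
\end{prop}

\begin{proof}
Let $d(s')\neq0$. By \eqref{dual}, the $n$ steps from a given height, with
parameters $\xi_j$ and $s'$, carry a basis of $V$. Let $p'^*_{s'}$ be the product,
along the path $p'$, of the corresponding dual basis covectors. We claim that
\begin{equation}\label{tri}
 p'^*_{s+m\eta}\big(\ket p_s\big)=\delta_{m0}\,\delta_{pp'}\qquad(0\le m\le n-1).
\end{equation}
Put $\delta^j_a=(\mu^j_a-\mu'^j_a)/\eta+m/n$. The class of $r_a(p)-r_a(p')$ modulo
$n$ does not depend on $a$, and relabelling $p'$ shifts it by multiples of $N$. We
can thus label $p'$ so that all the $\delta_a^j$ are integers. Their sum over $a$
is $m$. At site $j$, $\delta_{k_j}$ is raised by one and $\delta_{k'_j}$ is lowered
by one.

The factor of site $j$ in \eqref{tri} vanishes if $k_j\neq k'_j$ and
$\delta^{j-1}_{k_j}=0$. So, if the pairing is not zero, no $\delta_a$ ever passes
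from $0$ to $1$, and the sets $A^j=\{a:\delta_a^j>0\}$ can only shrink as $j$
grows. By \eqref{closed}, $A^N$ is a cyclic shift of $A^0$ by one unit. Hence $A^0$
is invariant under this shift, and is either empty or all of $\Z_n$. The second
case requires $m\ge n$. In the first case $m=0$ and all the $\delta^j_a$ vanish, so
$p=p'$, and the pairing is $1$.

By \eqref{tri}, the $n^N$ vectors have a unitriangular pairing with the covectors
$p'^*_{s+m'\eta}$, $0\le m'\le n-1$. They are therefore independent.
\end{proof}

\begin{prop}\label{prop-inv}
Let $p\in\cP$ and $v=u-(k-1)\eta\notin s+\Gamma$. Put
$e_a=\phi\big(\frac{v-s}{n}+\mu_a(p)\big)$, and let $e_A$, $e_A^*$ $(|A|=k)$ be the
associated dual bases of $\wedge^kV$ and of its dual. Then
$e_A^*\,T^{(k)}(u)\,e_A\,\ket p_s$ is a linear combination, with coefficients
independent of $s$, of vectors $\ket{p'}_s$ of closed paths with initial height
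$\mu(p)+\eta\sum_{a\in A}\hat a$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop-basis} and continuity we may take $u$ generic. Consider
$k$ successive steps in distinct directions, with parameters $v,v+\eta,\dots,u$. In
each of them, the shift of the parameter compensates the term $-1/n$ of the
previous steps. By \eqref{closed}, each term of the antisymmetrized product $e_A$
is thus the vector of a $k$-step continuation of $p$, in the directions $a-1$,
$a\in A$.

The exchange rule moves these steps to the beginning of the path. The $k$-step
paths issued from $\mu(p)$ carry a basis of $V^{\otimes k}$. The result is
antisymmetric, so it is a combination of the $e_B$, and each $e_B$ involves only
the paths whose set of directions is $B$. The coefficient of $e_A$ is therefore a
combination of paths from $\mu^0+\eta\sum_{a\in A}\hat a$ to
$\mu^N+\eta\sum_{a\in A}\widehat{a-1}$. These paths satisfy \eqref{closed}.
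\end{proof}

Summing over $A$, we obtain matrices $\mathsf t_k(u)$, independent of $s$, such that
\begin{equation}\label{face}
 t_k(u)\ket p_s=\sum_{p'\in\cP}\mathsf t_k(u)_{p'p}\,\ket{p'}_s,\qquad
 \cH=\bigoplus_{m=0}^{n-1}W_{s+m\eta}\quad(s\text{ admissible}).
\end{equation}
The vertex model is thus a direct sum of $n$ copies of the height model
$\mathsf t_k$. A right eigenvector $\psi$ of the $\mathsf t_k$ gives the eigenstates
$\ket\psi_s=\sum_p\psi(p)\ket p_s$. A left eigenvector $\bar\psi$ gives, for
admissible $s$, the dual eigenstate ${}_s\bra{\bar\psi}$ defined by
\begin{equation}\label{left}
 {}_s\langle\,\bar\psi\,|\,p\,\rangle_{s+m\eta}=\delta_{m0}\,\bar\psi(p),
 \qquad 0\le m\le n-1 .
\end{equation}

The $n$ summands in \eqref{face} are linked by the following identity. For
$X\in\End V$, we denote by $X^{[k]}$ the action of $X_1+\dots+X_k$ on $\wedge^kV$.
We define the covector $\chi_\mu$ by
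$\chi_\mu(\phi(x))=\prod_a\theta(x-\mu_a)$.

\begin{prop}\label{prop-Q}
Let $p\in\cP$, $\chi=\chi_{\mu(p)}$, $w\in V$, $1\le k\le n$ and $u=s+(k-1)\eta$.
Then
\begin{equation}\label{propag}
 \tr\big[(w\otimes\chi)^{[k]}\,T^{(k)}(u)\big]\ket p_s
 =\chi(w)\sum_{m=1}^k(-1)^{m-1}\,t_{k-m}(u)\,\ket p_{s+m\eta}.
\end{equation}
\end{prop}

\begin{proof}
Apply $\chi_\mu$ to the first space in \eqref{two}, with spectral parameter
$s-\xi_j$ and $a=\frac{\xi_j-s}{n}+\mu_l$. The second term vanishes, and the first
one gives
\[
 (\chi_\mu)_0\,R_{0j}(s-\xi_j)\,\phi(a)_j
 =\theta(s-\xi_j)\,(\chi_{\mu+\eta\hat l})_0\;\phi(a-\eta/n)_j .
\]
Since $\chi_{\mu^N}=\chi_{\mu^0}$, we get
$\chi_0T_0(s)\ket p_s=d(s)\,\chi_0\ket p_{s+\eta}$. Let $\iota$ be the contraction
with $\chi$ in the last auxiliary space, and $\varepsilon$ the exterior
multiplication by $w$ on the same side. It follows that
\[
 \iota\,T^{(k)}(u)\ket p_s=T^{(k-1)}(u)\ket p_{s+\eta}\;\iota .
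\]
Moreover $(w\otimes\chi)^{[k]}=\varepsilon\iota$ and
$\iota\varepsilon=\chi(w)-\varepsilon\iota$. Denote the left-hand side of
\eqref{propag} by $L_k(s)$, with $L_0=0$. Cyclicity of the trace gives
$L_k(s)=\chi(w)\,t_{k-1}(u)\ket p_{s+\eta}-L_{k-1}(s+\eta)$, and \eqref{propag}
follows by induction.
\end{proof}

For $k=n$ the left-hand side of \eqref{propag} is $\chi(w)t_n(u)\ket p_s$, and we
obtain Baxter's equation
\begin{equation}\label{TQ0}
 \sum_{m=0}^n(-1)^m\,t_{n-m}\big(s+(n-1)\eta\big)\,\ket p_{s+m\eta}=0 .
\end{equation}

\section{Scalar products of eigenstates}\label{sec-sp}

Let $\psi$ be a right eigenvector of the $\mathsf t_k(u)$, with eigenvalues
$\Lambda_k(u)$, and $\bar\psi'$ a left eigenvector, with eigenvalues
$\Lambda'_k(u)$. We put $\Lambda_0=d$ and $\Lambda_n(u)=d(u+\eta)$. In analogy with
\cite{LT13}, we consider the weighted sum over heights
\begin{equation}\label{def-E}
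\begin{aligned}
 &\cE(z,\gamma)=\sum_{p\in\cP}\bar\psi'(p)\,\psi(p)\,E_p(z,\gamma),\\
 &E_p(z,\gamma)=\sum_{a\in\Z_n}z^{r_a(p)}\prod_{b\neq a}
 \frac{\theta(\mu_a(p)-\mu_b(p)+\gamma)}{\theta(\mu_a(p)-\mu_b(p))}.
\end{aligned}
\end{equation}
Since $E_p(1,0)=n$, it contains the ordinary scalar product as a special case.

Let $\cA$ be the $N$-dimensional algebra of germs of holomorphic functions at the
set $\{\xi_1,\dots,\xi_N\}$, modulo $d(u)$. We write $\equiv$ for equality in
$\cA$, and $\oint$ for an integral around the $\xi_j$. We define operators on $\cA$
by
\begin{align}
 &(\cD_kh)(u)=\Lambda'_1(u)\oint\frac{dv}{2\pi i}\,
 \Phi(u-v-\eta;\gamma+\sigma_k)\,\frac{h(v)}{d(v)},\label{def-D}\\
 &\cN_{\Lambda'\Lambda}(z,\gamma)=\sum_{k=0}^{n-1}z^k\,\cD_{n-1}\cdots\cD_{k+1}\,y_k,
 \qquad y_k(u)=\frac{\Lambda_k(u-\eta)}{d(u-\eta)},\label{def-N}
\end{align}
where $y_k$ acts by multiplication. They are regular for
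$\gamma\notin\bigcup_{k=1}^{n-1}(\Gamma-\sigma_k)$. If the $\xi_j$ are distinct, an
element of $\cA$ is the list of its values at these points. The $y_k$ are then
diagonal, and
\begin{equation}\label{D-entries}
 (\cD_k)_{ij}=\frac{\Lambda'_1(\xi_i)}{d'(\xi_j)}\,
 \Phi(\xi_i-\xi_j-\eta;\gamma+\sigma_k).
\end{equation}
For the homogeneous chain one uses instead the basis $1,u,\dots,u^{N-1}$.

To relate $\cE$ to $\cN$, we insert a height-dependent matrix in the transfer
matrices. Fix an admissible $s$. For $p\in\cP$, define $X_p(v)\in\End V$ by
\begin{equation}\label{def-X}
 X_p(v)\,\phi(x_a)=z^{r_a(p)}\,\phi(x_a+\gamma),\qquad x_a=\frac{v-s}{n}+\mu_a(p).
\end{equation}
It is polynomial in $z$ and entire in $\gamma$. By \eqref{dual}, its only
singularities in $v$ are simple poles at $s+\Gamma$, and its residue at $v=s$ has
the form $w\otimes\chi_{\mu(p)}$. From \eqref{dual} and \eqref{def-I} we also get,
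for $\omega=\alpha+\beta\tau\in\Gamma$,
\begin{equation}\label{X-prop}
 \tr X_p(v)=\frac{\theta(v-s+\gamma)}{\theta(v-s)}\,E_p(z,\gamma),\qquad
 X_p(v+\omega)=e^{-2\pi i\beta\gamma}\,I_\omega X_p(v)I_\omega^{-1}.
\end{equation}
For $1\le k\le n$ we define linear maps $\hat g_k(u):W_s\to\cH$ and their matrix
elements by
\begin{equation}\label{def-g}
 \hat g_k(u)\ket p_s=\tr\big[X_p(u-(k-1)\eta)^{[k]}\,T^{(k)}(u)\big]\ket p_s,\qquad
 g_k(u)={}_s\bra{\bar\psi'}\,\hat g_k(u)\,\ket\psi_s .
\end{equation}

\begin{prop}\label{prop-lin}
The function $g_1$ satisfies
\begin{equation}\label{lin}
 \cN_{\Lambda'\Lambda}(z,\gamma)\,g_1\equiv\cE(z,\gamma)\,b_s,\qquad
 b_s(u)=d(u+\eta)\,\frac{\theta(u-s-(n-1)\eta+\gamma)}{\theta(u-s-(n-1)\eta)}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Analytic properties.} By \eqref{qdet} and \eqref{X-prop}, $g_n=\cE\,b_s$. Let
$k\le n-1$. By \eqref{X-prop}, $g_k$ has the multipliers of
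$\Theta_N(\gamma+\sigma_k-|\xi|)$. Modulo $\Gamma$, its only possible pole is a
simple one at $u=s+(k-1)\eta$. By Proposition~\ref{prop-Q}, the residue of
$\hat g_k(u)\ket p_s$ at this point lies in $W_{s+\eta}+\dots+W_{s+k\eta}$, on
which ${}_s\bra{\bar\psi'}$ vanishes. So $g_k$ is entire, and the interpolation
formula \eqref{interp} gives
\begin{equation}\label{Dg}
 \cD_kg_k\equiv\Lambda'_1(u)\,\frac{g_k(u-\eta)}{d(u-\eta)} .
\end{equation}

\emph{Fusion.} We claim that, on $W_s$ and at $u=\xi_j$,
\begin{equation}\label{fus-g}
 d(u-\eta)\,\hat g_{k+1}(u)=z^k\,\hat g_1(u)\,t_k(u-\eta)+t_1(u)\,\hat g_k(u-\eta),
 \qquad 1\le k\le n-1 .
\end{equation}
Fix $p$, and put $X=X_p(u-k\eta)$, $x_a=\frac{u-k\eta-s}{n}+\mu_a(p)$ and
$e_a=\phi(x_a)$. Decompose $t_k(u-\eta)\ket p_s$ according to
Proposition~\ref{prop-inv}. All the paths $p'$ in the term labelled by $A$ have the
same initial height, and hence the same matrix $X_A=X_{p'}(u)$. The right-hand side
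of \eqref{fus-g}, applied to $\ket p_s$, is thus
\[
 \tr_{V\otimes\wedge^kV}\big[Y\,T(u)\,T^{(k)}(u-\eta)\big]\ket p_s,\qquad
 Y=z^k\sum_{|A|=k}X_A\otimes e_Ae_A^*+1\otimes X^{[k]} .
\]
For $a\notin A$ we have $\mu_a(p')=\mu_a(p)-k\eta/n$. Therefore
$r_a(p')=r_a(p)-k$ and $\frac{u-s}{n}+\mu_a(p')=x_a$, which gives
\[
 z^kX_A\,e_a=X\,e_a\qquad(a\notin A).
\]
A basis vector $e_B$ of $\wedge^{k+1}V$ is a combination of tensors
$e_a\otimes e_{B\setminus\{a\}}$, $a\in B$. Hence
$Ye_B=(X\otimes1+1\otimes X^{[k]})e_B=X^{[k+1]}e_B$, and \eqref{fus-g} follows from
Lemma~\ref{lem-fus}.

Both sides of \eqref{fus-g}, applied to $\ket p_s$, are locally holomorphic in $u$
and in the inhomogeneities, and they agree on each hyperplane $u=\xi_j$. Their
difference is then divisible by $d(u)$, even when some of the $\xi_j$ coincide.
Taking matrix elements and using \eqref{Dg}, we obtain
\[
 g_{k+1}\equiv z^ky_k\,g_1+\cD_k\,g_k\qquad(1\le k\le n-1).
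\]
Since $y_0=1$, this recursion gives $g_n\equiv\cN g_1$.
\end{proof}

Equation \eqref{lin} determines only the ratio $g_1/\cE$. The dependence on
$\gamma$ determines $\cE$ itself.

\begin{thm}\label{th-sum}
Let $c(\gamma)=\prod_{k=1}^{n-1}\theta(\gamma+\sigma_k)/\theta(\sigma_k)$. For any
right eigenvector $\psi$ and any left eigenvector $\bar\psi'$,
\begin{align}
 &\cE(z,\gamma)=\bar\psi'(p_0)\,\psi(p_0)\;c(\gamma)\,
 \det\cN_{\Lambda'\Lambda}(z,\gamma),\label{E-det}\\
 &g_1\equiv\bar\psi'(p_0)\,\psi(p_0)\;c(\gamma)\,
 \adj\big[\cN_{\Lambda'\Lambda}(z,\gamma)\big]\,b_s,\label{g-adj}
\end{align}
where $\adj$ denotes the adjugate matrix.
\end{thm}

\begin{proof}
Put $\Delta=c(\gamma)\det\cN$, a polynomial in $z$. By \eqref{hyp}, the points
$\pm\sigma_k$, $1\le k\le n-1$, are distinct and non-zero modulo $\Gamma$. At
$\gamma\in\Gamma-\sigma_k$ only $\cD_k$ is singular, and it has a simple pole with
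a residue of rank one. As $\cN$ is of the form $A\,\cD_kB+C$ with $A,B,C$ regular
there, $\det\cN$ has at most a simple pole. So $\Delta$ is entire in $\gamma$.

\emph{The value at $z=0$.} For distinct $\xi_j$, \eqref{D-entries} and Frobenius'
formula \eqref{frob} give
\[
 \det\cD_k=\prod_{j=1}^N\frac{\Lambda'_1(\xi_j)}{d(\xi_j-\eta)}\cdot
 \frac{\theta(\gamma+\sigma_k-N\eta)}{\theta(\gamma+\sigma_k)} .
\]
The determinant of the integral operator in \eqref{def-D} is continuous in the
$\xi_j$, so this holds in general. By \eqref{inv} the product over $j$ equals
$(-1)^N$. Since $\sigma_k-N\eta=-\sigma_{n-k}$, and since $(n-1)(N+1)$ is even,
\begin{equation}\label{Delta0}
 \Delta(0,\gamma)=\prod_{k=1}^{n-1}\frac{\theta(\gamma-\sigma_k)}{\theta(-\sigma_k)} .
\end{equation}
On the other hand, $r_a(p)=0$ only if $p$ is the constant word with letter $a$, and
the other $r_b$ are then $N,2N,\dots,(n-1)N$. Hence
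$\cE(0,\gamma)=\bar\psi'(p_0)\psi(p_0)\Delta(0,\gamma)$. We can thus expand
\[
 \lambda(z,\gamma)=\frac{\cE(z,\gamma)}{\Delta(z,\gamma)}
 =\sum_{r\ge0}\lambda_r(\gamma)\,z^r,\qquad \lambda_0=\bar\psi'(p_0)\,\psi(p_0),
\]
where the $\lambda_r$ are meromorphic, with poles at most at the points of
$\Gamma+\sigma_k$.

\emph{Absence of poles.} Let $\gamma_0$ be one of these points. Then $\cN$ is
regular at $\gamma_0$, and $c(\gamma_0)\neq0$. By \eqref{Delta0},
$\det\cN(0,\gamma)$ has a simple zero at $\gamma_0$, so that
$\adj\cN(0,\gamma_0)\neq0$.

At $\gamma=\gamma_0$, the vectors $b_s$ with $s$ admissible span $\cA$. Indeed,
every linear form on $\cA$ is of the form $h\mapsto\oint qh/d$, with $q\in\cA$. As
$\gamma_0\notin\Gamma$, its value on $b_s$ is a meromorphic function of $s$ whose
principal parts determine $q(u)d(u+\eta)$ modulo $d(u)$. Since $d(u+\eta)$ is
invertible in $\cA$, this function vanishes identically only if $q\equiv0$.

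We can therefore choose $s$ such that $\adj[\cN]\,b_s\neq0$ at $(0,\gamma_0)$. This
choice does not affect $\lambda$, which is independent of $s$. By \eqref{lin},
\begin{equation}\label{g-lambda}
 g_1\equiv\lambda(z,\gamma)\,c(\gamma)\,\adj[\cN]\,b_s .
\end{equation}
The left-hand side is entire in $(z,\gamma)$. Hence $\lambda$ is holomorphic near
$(0,\gamma_0)$, and all the $\lambda_r$ are entire.

\emph{Quasi-periodicity.} The coefficient of $z^r$ in $\cE$ is a combination of
terms of \eqref{def-E} for which $n\mu_a=r\eta-D\eta/2$. As a function of $\gamma$,
it therefore belongs to $\Theta_{n-1}(r\eta-D\eta/2)$.

The same is true of the coefficient of $z^r$ in $\Delta$. For $r=0$ this follows
from \eqref{Delta0}. For general $r$, note that $\cN$ is $1$-periodic in $\gamma$.
Moreover, by \eqref{Phi}, the shift $\gamma\to\gamma+\tau$ multiplies each $\cD_k$
by $e^{2\pi i\eta}$ and conjugates it by $e^{2\pi iu}$. Up to a factor independent
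of $z$, its effect on $\det\cN$ is thus the substitution $z\to e^{-2\pi i\eta}z$.

It follows that
\[
 \lambda_r(\gamma+1)=\lambda_r(\gamma),\qquad
 \lambda_r(\gamma+\tau)=e^{-2\pi ir\eta}\,\lambda_r(\gamma).
\]
For $r\ge1$ we have $r\eta\notin\Gamma$, so $\lambda_r=0$ by \eqref{liouville}.
Thus $\lambda=\lambda_0$. This proves \eqref{E-det}, and \eqref{g-adj} follows from
\eqref{g-lambda}.
\end{proof}

We call a joint eigenvalue $\Lambda$ of the $t_k(u)$ \emph{semisimple} if its
generalized eigenspace $\cH_\Lambda\subset\cH$ consists of eigenvectors. We denote
by $P_\Lambda$ the spectral projector onto $\cH_\Lambda$, and set
\begin{equation}
 G(\Lambda)=\det\cN_{\Lambda\Lambda}(1,0).
\end{equation}

\begin{cor}\label{cor-norm}
If $\Lambda$ is semisimple, then $\dim\cH_\Lambda=n$ and $G(\Lambda)\neq0$. The
right and left eigenvectors of the height model can be normalized by
$\psi(p_0)=\bar\psi(p_0)=1$, and then, for every admissible $s$,
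\begin{equation}\label{norm}
 {}_s\langle\,\bar\psi\,|\,\psi\,\rangle_s=\frac1n\,G(\Lambda).
\end{equation}
\end{cor}

\begin{proof}
By \eqref{face}, $\Lambda$ is semisimple for the $\mathsf t_k$, so its left and
right eigenspaces are in perfect duality. By \eqref{E-det} at $(z,\gamma)=(1,0)$,
their pairing is $\frac1n\bar\psi(p_0)\psi(p_0)G(\Lambda)$, which has rank at most
one. The eigenspaces are therefore lines, and none of the three factors vanishes.
\end{proof}

\begin{rem}
For generic $(\tau,\eta,\xi)$ every eigenvalue is semisimple
(Appendix~\ref{app-generic}). The same holds whenever the transfer matrices are
normal, as for the homogeneous XYZ chain with $\eta$ real and $\tau$ imaginary.
\end{rem}

\begin{rem}
The matrix $\cN_{\Lambda\Lambda}(1,0)$ is obtained by linearizing the relations
$d(u-\eta)\Lambda_{k+1}(u)\equiv\Lambda_1(u)\Lambda_k(u-\eta)$ and eliminating the
variations of $\Lambda_2,\dots,\Lambda_{n-1}$. In this sense \eqref{norm} is a
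formula of Gaudin type.
\end{rem}

\section{Determinant representation for finite-size form factors}\label{sec-ff}

Since $N$ is coprime to $n$, the commutator of $U_1$ and $U_\tau$ is a primitive
$n$-th root of unity, and their $n$-th powers are scalars. All the irreducible
subrepresentations of the $U_\omega$ in $\cH$ are therefore $n$-dimensional and
isomorphic. We fix a basis in one of them, and denote by $J_\omega$ the matrix of
$U_\omega$.

For $\Lambda$ semisimple, there is then an isomorphism
$\Psi_\Lambda:\C^n\to\cH_\Lambda$, unique up to a scalar, such that
$U_\omega\Psi_\Lambda=\Psi_\Lambda J_\omega$. Its columns are the eigenstates of the
multiplet. With $\psi(p_0)=1$, we define an entire function $Q:\C\to\C^n$ by
\begin{equation}\label{def-Q}
 \ket\psi_s=\Psi_\Lambda\,Q(s).
\end{equation}
It satisfies
\begin{equation}\label{TQ}
\begin{aligned}
 &\sum_{m=0}^n(-1)^m\,\Lambda_{n-m}\big(s+(n-1)\eta\big)\,Q(s+m\eta)=0,\\
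 &J_\omega\,Q(s)=e^{2\pi i\beta(|\xi|-Ns-D\eta/2)/n}\,Q(s-\omega),
 \qquad\omega=\alpha+\beta\tau\in\Gamma .
\end{aligned}
\end{equation}
The first line is \eqref{TQ0}. The second one follows from \eqref{def-I} and from
the identity $\sum_j\mu^{j-1}_{k_j}=-D\eta/2n$, which expresses that
$\sum_a\mu_a^2$ takes the same value at both ends of a closed path.

We show in Appendix~\ref{app-Q} that \eqref{TQ} determines $Q$ up to a scalar. So
$Q$ is Baxter's $Q$-function, it can be computed from $\Lambda$ alone, and its
normalization fixes that of $\Psi_\Lambda$. For two semisimple eigenvalues with
$Q$-functions $Q$ and $Q'$, and for $\nu\in\Gamma$, we set
\begin{equation}\label{def-w}
 w_\nu(s)=\frac{\det\big(J_\nu Q(s),\,Q'(s+\eta),\dots,Q'(s+(n-1)\eta)\big)}
 {\det\big(Q'(s),\,Q'(s+\eta),\dots,Q'(s+(n-1)\eta)\big)} .
\end{equation}
We also show in Appendix~\ref{app-Q} that $w_\nu$ is not identically zero.

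The matrices $I_\omega$ span $\End V$, so the following theorem gives the form
factors of every one-site operator.

\begin{thm}\label{th-ff}
Assume \eqref{hyp}, and let $\Lambda,\Lambda'$ be semisimple eigenvalues, equal or
not. Let $\omega=\alpha+\beta\tau\in\Gamma\setminus n\Gamma$, choose $\nu\in\Gamma$
with $N\nu-\omega\in n\Gamma$, and put
\[
 \gamma=\omega/n,\qquad z=e^{2\pi i\beta\eta/n}.
\]
Then, for every site $j$,
\begin{equation}\label{block}
 P_{\Lambda'}\,I_\omega^{(j)}\,\Psi_\Lambda=F^{\omega,j}_{\Lambda'\Lambda}\;\Psi_{\Lambda'}J_\nu ,
\end{equation}
and, for any admissible $s$ such that $w_\nu(s)\neq0$,
\begin{equation}\label{FF}
 F^{\omega,j}_{\Lambda'\Lambda}
 =\frac{n\,c(\gamma)\,e^{2\pi i\beta(\xi_j-s-D\eta/2)/n}}{w_\nu(s)}\;
 \frac{\prod_{i<j}\Lambda_1(\xi_i)}{\prod_{i\le j}\Lambda'_1(\xi_i)}\;
 \frac{\det\big[\cN_{\Lambda'\Lambda}(z,\gamma)+\mathcal B_{s,j}\big]}
      {\det\cN_{\Lambda'\Lambda'}(1,0)} .
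\end{equation}
Here $\cN$ is the $N\times N$ matrix \eqref{def-N}, and $\mathcal B_{s,j}$ is the
rank one operator $h\mapsto h(\xi_j)\,b_s$, with $b_s$ given by \eqref{lin}.
\end{thm}

\begin{proof}
Conjugation by $U_{\omega'}$ multiplies $I_\omega^{(j)}$ by the same root of unity
as conjugation by $J_{\omega'}$ multiplies $J_\nu$. So \eqref{block} follows from
Schur's lemma.

Normalize the eigenvectors as in Corollary~\ref{cor-norm}. By \eqref{left} and
\eqref{norm}, the linear form ${}_s\bra{\bar\psi'}\Psi_{\Lambda'}$ on $\C^n$ takes
the value $G(\Lambda')/n$ on $Q'(s)$, and vanishes on $Q'(s+m\eta)$ for
$1\le m\le n-1$. Cramer's rule and \eqref{block} then give
\begin{equation}\label{step1}
 {}_s\bra{\bar\psi'}\,I_\omega^{(j)}\,\ket\psi_s
 =\frac1n\,G(\Lambda')\,w_\nu(s)\,F^{\omega,j}_{\Lambda'\Lambda}.
\end{equation}

We now compare \eqref{def-I} with \eqref{def-X}. For the chosen values of $z$ and
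$\gamma$, and for every path $p$,
\begin{equation}\label{X=I}
 I_\omega=e^{2\pi i\beta(u-s-D\eta/2)/n}\,X_p(u).
\end{equation}
The insertion no longer depends on the heights, so that $\hat g_1(u)$ is
proportional to $\tr_0[(I_\omega)_0T_0(u)]$. By \eqref{inv},
\begin{equation}\label{step2}
 {}_s\bra{\bar\psi'}\,I_\omega^{(j)}\,\ket\psi_s
 =e^{2\pi i\beta(\xi_j-s-D\eta/2)/n}\;
 \frac{\prod_{i<j}\Lambda_1(\xi_i)}{\prod_{i\le j}\Lambda'_1(\xi_i)}\;g_1(\xi_j).
\end{equation}
Since $I_\omega$ is traceless, \eqref{X=I} and \eqref{X-prop} show that
$E_p(z,\gamma)=0$ for all $p$. As $\gamma$ is a torsion point, $\cN$ is regular
and $c(\gamma)\neq0$. Hence $\det\cN=0$ by \eqref{E-det}, and \eqref{g-adj} gives
\[
 g_1(\xi_j)=c(\gamma)\,\big(\adj[\cN]\,b_s\big)(\xi_j)
 =c(\gamma)\det\big[\cN+\mathcal B_{s,j}\big].
\]
Together with \eqref{step1} and \eqref{step2}, this is \eqref{FF}.
\end{proof}

\begin{rem}
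For $n=2$ and $N$ odd, $I_1$, $I_\tau$ and $I_{1+\tau}$ are proportional to the
Pauli matrices, and one can take $\nu=\omega$. Then \eqref{FF} gives the three spin
form factors of the XYZ chain between any two doublets. For distinct $\xi_j$, and
with $\Lambda=\Lambda_1$, the matrix is
\[
 \cN_{ij}=\frac{\Lambda'(\xi_i)}{d'(\xi_j)}\,
 \Phi\Big(\xi_i-\xi_j-\eta;\gamma+\frac{N\eta}{2}\Big)
 +z\,\delta_{ij}\,\frac{\Lambda(\xi_i-\eta)}{d(\xi_i-\eta)} .
\]
\end{rem}

\begin{rem}
If all the eigenvalues are semisimple, the two-point functions in the multiplet
$\Lambda$ are
\[
 P_\Lambda\,I_{\omega'}^{(i)}I_\omega^{(j)}\,\Psi_\Lambda
 =\Big(\sum_{\Lambda'}F^{\omega',i}_{\Lambda\Lambda'}\,
 F^{\omega,j}_{\Lambda'\Lambda}\Big)\,\Psi_\Lambda J_{\nu'}J_\nu .
\]
Each term of the sum is independent of the normalization of the $Q$-functions.
\end{rem}

\section{Conclusion}

We have expressed the norms and the one-site form factors of Belavin's $\Z_n$ model
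through determinants whose size is the length of the chain, whatever the rank. The
formulas involve only the eigenvalues of the transfer matrices and their
$Q$-functions, and they apply directly to the homogeneous chain. They come from a
two-parameter identity for a sum over heights, whose value at the origin is the
norm, and whose adjugate at the torsion points gives the form factors.

Some cases are not covered. When $N$ and $n$ have a common factor, the closed paths
meet the poles of the face weights. When $\eta$ is a torsion point, the Liouville
argument of Theorem~\ref{th-sum} does not apply as it stands. Finally, we have
worked in finite volume only. Lengths coprime to $n$ are enough to approach the
thermodynamic limit, but the asymptotic analysis of \eqref{FF} remains to be done.

\appendix

\section{Theta functions and the vertex--IRF relation}\label{app-theta}

Let $\theta(u)=\theta_1(u|\tau)$ be the odd Jacobi theta function, with simple
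zeros at $\Gamma$. We denote by $\Theta_m(\sigma)$ the $m$-dimensional space of
entire functions with the same multipliers as $\theta(u)^{m-1}\theta(u+\sigma)$:
\[
 f(u+1)=(-1)^mf(u),\qquad f(u+\tau)=(-1)^me^{-2\pi i(mu+\sigma)-\pi im\tau}f(u).
\]
Expanding in Fourier series, one sees that, for $f$ entire and $\rho\notin\Gamma$,
\begin{equation}\label{liouville}
 f(u+1)=f(u),\quad f(u+\tau)=e^{-2\pi i\rho}f(u)\quad\Longrightarrow\quad f=0 .
\end{equation}
The kernel
\begin{equation}\label{Phi}
 \Phi(u;\rho)=\frac{\theta'(0)\,\theta(u+\rho)}{\theta(u)\,\theta(\rho)}
 =\Phi(\rho;u)=\Phi(u+1;\rho)=e^{2\pi i\rho}\,\Phi(u+\tau;\rho)
\end{equation}
has residue $1$ at $u=0$. If $g\in\Theta_N(\rho-|\xi|)$ and $\rho\notin\Gamma$, then
\begin{equation}\label{interp}
 \frac{g(u)}{d(u)}=\oint\frac{dv}{2\pi i}\,\Phi(u-v;\rho)\,\frac{g(v)}{d(v)},
\end{equation}
since the difference of the two sides satisfies the hypotheses of
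\eqref{liouville}. We also use Frobenius' formula
\begin{equation}\label{frob}
 \det_{1\le i,j\le N}\Phi(x_i-y_j;\rho)=\theta'(0)^N\,
 \frac{\theta\big(\rho+\sum_i(x_i-y_i)\big)}{\theta(\rho)}\,
 \frac{\prod_{i<j}\theta(x_i-x_j)\,\theta(y_j-y_i)}{\prod_{i,j}\theta(x_i-y_j)} .
\end{equation}
Linear forms on $V$ correspond, by evaluation on $\phi(x)$, to elements of
$\Theta_n(0)$. If $x_1,\dots,x_n$ are distinct modulo $\Gamma$ and
$y=\sum_ax_a\notin\Gamma$, the vectors $\phi(x_a)$ form a basis of $V$, whose dual
basis is
\begin{equation}\label{dual}
 \phi_a^*\big(\phi(x)\big)=\frac{\theta(x-x_a+y)}{\theta(y)}
 \prod_{b\neq a}\frac{\theta(x-x_b)}{\theta(x_a-x_b)} .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem-two}]
Both terms on the right-hand side of \eqref{two} have the multipliers of
$\Theta_n(0)$ in $a$, and those of $\Theta_n(u-\eta)$ in $b$. Their poles at $a=b$
cancel. So \eqref{two} defines a linear operator $R'(u)$, entire in $u$. Shifting
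$a$ and $b$ by $\omega/n$ shows that $R'$ commutes with $I_\omega\otimes I_\omega$.
Setting $u=0$, and shifting $u$ by $1$ and by $\tau$, shows that $R'$ satisfies
\eqref{R-per}.

The first property implies that $R'$ is a combination of the
$I_\omega^{-1}\otimes I_\omega$. By the second, its coefficients have the same
multipliers as those of \eqref{def-R}, and the same non-zero values at $u=0$. These
are theta functions of order one, hence $R'=R$.

At $u=-\eta$, the right-hand side of \eqref{two} is a generically non-zero multiple
of $\phi(a-\eta/n)\wedge\phi(b-\eta/n)$. At $u=\eta$ it is symmetric in $a$ and
$b$. This gives the last two assertions.
\end{proof}

\section{Properties of the $Q$-functions}\label{app-Q}

Let $\Lambda$ be semisimple, and let $\mathbf Q(s)$ be the matrix with columns
$Q(s),\dots,Q(s+(n-1)\eta)$. By Proposition~\ref{prop-basis}, its determinant
$\cW(s)$ does not vanish for admissible $s$. By \eqref{TQ}, the ratio
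$\cW(s)/d(s+(n-1)\eta)$ is $\eta$-periodic, and its divisor is $\Gamma$-periodic.
Since $\eta$ is not a torsion point, this divisor is empty. So $\cW(s)$ has the
same zeros as $d(s+(n-1)\eta)$.

\emph{Uniqueness.} Let $\widetilde Q$ be another entire solution of \eqref{TQ}. The
meromorphic matrix $A(s)=\widetilde{\mathbf Q}(s)\mathbf Q(s)^{-1}$ is
$\eta$-periodic and satisfies $A(s-\omega)=J_\omega A(s)J_\omega^{-1}$. It is thus
periodic under $n\Gamma$ and under $\eta$, so it is constant. It then commutes with
the $J_\omega$, and is a scalar.

\emph{Non-vanishing of $w_\nu$.} Let $\cW'$ be the determinant attached to $Q'$,
and put
\[
 f_l(s)=\det\big(J_\nu Q(s+l\eta),\,Q'(s+\eta),\dots,Q'(s+(n-1)\eta)\big).
\]
We show that $f_{l-1}=0$ implies $f_l=0$, for $1\le l\le n-1$. If $f_{l-1}=0$, then
$J_\nu Q(s+l\eta)$ is a combination of $Q'(s+2\eta),\dots,Q'(s+n\eta)$. The
coefficient of the last of these vectors is $\pm f_l(s)/\cW'(s+\eta)$. At a zero of
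$\cW'(s+\eta)$ we have $\cW'(s+2\eta)\neq0$ by \eqref{hyp}, so that these vectors
are independent there. Hence $f_l(s)/\cW'(s+\eta)$ is entire. By \eqref{TQ}, its
$n$-th power is $1$-periodic, and is multiplied by $e^{2\pi iN(n-l)\eta}$ under
$s\to s+\tau$. It therefore vanishes, by \eqref{liouville}.

If $w_\nu$ were identically zero, we would thus have $f_0=\dots=f_{n-1}=0$. This is
impossible, because for admissible $s$ the vectors $J_\nu Q(s+l\eta)$ form a basis
of $\C^n$, and the other $n-1$ columns of $f_l$ are independent.

\section{Generic simplicity of the spectrum}\label{app-generic}

We show that, outside a proper analytic subset of the space of parameters
$(\tau,\eta,\xi)$, the height model has $n^{N-1}$ distinct joint eigenvalues. It is
then diagonalizable, and by \eqref{face} so is the vertex model. By analyticity, it
is enough to find one set of parameters satisfying \eqref{hyp} for which the
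$t_1(\xi_j)$ have $n^{N-1}$ distinct joint eigenvalues on $\cH$.

Choose a basis $(v_a)_{a\in\Z_n}$ of $V$ in which $I_1$ is proportional to
$\mathrm{diag}(e^{2\pi ia/n})$ and $I_\tau$ to a cyclic shift. Take $\eta$ real and
irrational, put $y=e^{2\pi i\eta/n}$ and $u=\varsigma\tau$ with $0<\varsigma<1$,
and let $\tau\to i\infty$. The expansion
\[
 \Phi(u;\rho)=-2\pi i\sum_{k\in\Z}\frac{e^{2\pi iku}}{1-e^{2\pi i(\rho+k\tau)}},
 \qquad 0<\Im u<\Im\tau,
\]
shows that the terms with $\beta\neq0$ in \eqref{def-R} become negligible. The
remaining terms give
\[
 \frac{\theta'(0)\,R(u)}{\theta(\eta)\,\theta(u)}\;v_a\otimes v_b\ \longrightarrow\
 \frac{2\pi i}{n}\sum_{\alpha=0}^{n-1}
 \frac{e^{2\pi i\alpha(b-a)/n}}{y\,e^{2\pi i\alpha/n}-1}\;v_a\otimes v_b
 =\frac{2\pi i}{y^n-1}\;y^{\overline{a-b}}\;v_a\otimes v_b .
\]
For $-1<\varsigma<0$, unitarity shows that a multiple of $R(u)$ tends to the
diagonal matrix with entries $y^{-\overline{b-a}}$. In both cases the exponent of
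$y$ is congruent to $a-b$ modulo $n$.

Now take $\xi_j=j\tau/N$. The operator $t_1(\xi_j)$ is $\theta(\eta)$ times an
ordered product of the $R_{ji}(\xi_j-\xi_i)$, $i\neq j$. After rescaling, it tends
to a diagonal matrix, whose entry on $v_{k_1}\otimes\dots\otimes v_{k_N}$ is
$y^{m_j}$ with $m_j\equiv Nk_j-\sum_ik_i$ modulo $n$. As $y$ is not a root of
unity, these entries determine the $m_j$. Since $m_j-m_1\equiv N(k_j-k_1)$ and $N$
is invertible modulo $n$, they determine the word $(k_j)$ up to a common shift. The
limiting matrices thus have at least $n^{N-1}$ distinct joint eigenvalues, and so
do the $t_1(\xi_j)$ for $\Im\tau$ large.

\end{document}
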